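\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{df}[theo]{Definition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{Rem}[theo]{Remark}

\newcommand{\CQFD}{\hfill $\square$}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Mab}{{\cal M}_{\alpha,\beta}}
\newcommand{\Ms}{{\cal M}^*_{\alpha,\beta}}

\begin{document}

\title{Rescaled weighted random balls:\\ a short proof of the stable limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Breton and Dombry proved that the total weight of a Poisson system of heavy tailed weighted balls, once rescaled, converges to an $\alpha$-stable self-similar field. We deduce their theorem from a single uniform integrability estimate, which comes from the scale invariance of $dr/r$. The proof treats zoom-in and zoom-out together and takes the limits in the weights and in the radii at once. It applies to a larger space of test measures, which is the largest possible if all admissible radius measures are allowed. Their three other limit theorems receive short proofs as well.
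\end{abstract}

\section*{Introduction}

This note is about the fluctuations of a Poisson system of balls in $\real^d$ with random radii and random weights. The system is observed through a signed measure $\mu$, each ball contributing its weight times its $\mu$-measure. When the radii are multiplied by $\rho$ and the intensity is adjusted with $\rho$, Breton and Dombry \cite{BD} find three kinds of limits: a stable self-similar field with dependence, a Poissonian field, and stable fields with independence. The first one is the object of their main theorem, \cite[Th.~2.4]{BD}. It includes Takenaka fields, the Telecom process and fractional Brownian motion. Our purpose is to give a simpler proof of that theorem.

For constant weights, the zoom-in limit is studied by Bierm\'e and Estrade in \cite{BE}, the zoom-out limit by Kaj, Leskel\"a, Norros and Schmidt in \cite{KLNS}, and both by Bierm\'e, Estrade and Kaj in \cite{BEK}. Random weights in dimension one are treated by Kaj and Taqqu in \cite{KT}. Later extensions allow a fading function \cite{BD2}, inhomogeneous intensities \cite{Gobard}, operator scaling \cite{BDW} and determinantal centers \cite{Clarenne}. In \cite{Dombry}, Dombry obtains stable limits for shot noises whose intensity is a growing multiple of a fixed measure.

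The difficulty with random balls is that the radius measure changes with $\rho$, and that its density is controlled pointwise at only one end of the half-line. Hence dominated convergence does not apply directly. In \cite{BD}, the limit is taken in two stages. An asymptotic equivalent for the weights is first integrated. The radii are then handled by a lemma quoted from \cite[Lemma~2.4]{BEK}, which asks for continuity in the radius and for a bound $C(r^p\wedge r^q)$, with $p$ and $q$ on either side of the tail exponent. For zoom-out and measures with a density, \cite{BD2} uses instead two lemmas of \cite{KLNS} and a continuity lemma. A direct proof for zoom-out is written out in \cite[Th.~1]{Gobard}: the radii are cut at a multiple of $\rho$, a relative error is estimated above the cut, and two remainders are estimated below it, one of them by means of the exponent $q$.

Our contribution is to replace these steps by one observation. Let $w$ be the ratio of the radius density to the pure power law. \emph{The dilates of $w$ are uniformly integrable with respect to every finite measure dominated by a multiple of $dr/r$} (Lemma~\ref{lem:UI}). The proof is a change of variable. The characteristic exponent of the rescaled field is the integral of such a dilate times a bounded function, so the theorem follows by taking the pointwise limit of the integrand. No continuity, no auxiliary exponents, no cut in the radii and no integration of equivalents are needed.

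The use of characteristic functions is the same as in \cite{BD}, and the expansion for the weights (Lemma~\ref{lem:G}) is classical. We include its proof, so that no result on random balls is assumed. The idea behind Lemma~\ref{lem:UI} has a precedent in renewal theory, where Stone's decomposition allows one to pair a bounded integrable function with the sum of a bounded density and a finite measure, see \cite{Stone,ANT}.

Section~\ref{sec:model} recalls the model and Section~\ref{sec:results} contains the statements. The proofs are in Section~\ref{sec:proofs}. That of the main theorem is complete at the end of Section~\ref{sec:mainproof}; what follows concerns optimality and the other regimes.

\section{The weighted random balls model}
\label{sec:model}

We keep the setting of \cite{BD}. Write $\real^+=(0,\infty)$, let $B(x,r)$ be the open Euclidean ball, and let $c_d$ be the volume of $B(0,1)$. The letter $C$ denotes finite constants that do not depend on the scaling parameter.

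The radii are governed by a measure $F(dr)=f(r)dr$ on $\real^+$, possibly infinite, such that
\begin{equation}
\label{eq:vol}
\int_{\real^+}r^dF(dr)<\infty
\end{equation}
and, for some $\beta>0$, $C_\beta>0$ and $\epsilon\in\{+1,-1\}$,
\begin{equation}
\label{eq:w}
w(r):=r^{1+\beta}f(r)\longrightarrow C_\beta\qquad\mbox{as } r\to0^\epsilon .
\end{equation}
Here $0^{+1}=0$ and $0^{-1}=\infty$. These conditions make $r^{d-\beta-1}$ integrable near $0^\epsilon$, so that $\epsilon(d-\beta)>0$.

The law $G\neq\delta_0$ of the weights lies in the normal domain of attraction of a stable law of index $\alpha\in(1,2]$. Thus $G$ has a finite mean $\tau$, and independent variables $m_1,m_2,\dots$ with law $G$ satisfy
\begin{equation}
\label{eq:DA}
k^{-1/\alpha}(m_1+\dots+m_k-k\tau)\Rightarrow S_\alpha(\sigma_0,b,0).
\end{equation}
Put $\sigma=\sigma_0$ if $\alpha<2$, and $\sigma=(\sigma_0^2+\tau^2/2)^{1/2}$ if $\alpha=2$. This is the parameter $\sigma$ which appears in the expansion of the characteristic function of $G$ used in \cite{BD}. We allow $\sigma_0=0$, so that constant weights are included. As in \cite{ST}, the law $S_\alpha(\sigma,b,0)$ has characteristic function $e^\psi$, where
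$$
\psi(v)=-\sigma^\alpha|v|^\alpha\big(1-ib\sgn(v)\tan(\pi\alpha/2)\big).
$$

For $\rho>0$, let $F_\rho$ be the image of $F$ under $r\mapsto\rho r$, and let $N_\rho$ be a Poisson measure on $\real^d\times\real^+\times\real$ with intensity $\lambda(\rho)\,dx\,F_\rho(dr)\,G(dm)$. On the space $\cal M$ of finite signed measures on $\real^d$, define
$$
M_\rho(\mu)=\int m\,\mu(B(x,r))\,N_\rho(dx,dr,dm).
$$
This variable is integrable by \eqref{eq:vol}, since $\int|\mu(B(x,r))|dx\leq c_dr^d|\mu|(\real^d)$. Limits are taken as $\rho\to0^{-\epsilon}$, which is a zoom-in for $\epsilon=+1$ and a zoom-out for $\epsilon=-1$.

\section{Results}
\label{sec:results}

\subsection{Preliminaries on test measures}

For $\mu\in{\cal M}$, set
$$
V_\mu(r)=\int_{\real^d}|\mu(B(x,r))|^\alpha dx .
$$
The space $\Mab$ of \cite{BD} consists of the measures for which $V_\mu(r)\leq C(r^p\wedge r^q)$ with some $0<p<\beta<q$. We use only two immediate consequences of this bound.

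\begin{df}
The space $\Ms$ consists of the measures $\mu\in{\cal M}$ such that
\begin{equation}
\label{eq:class}
\int_{\real^+}V_\mu(r)\,r^{-1-\beta}dr<\infty
\qquad\mbox{and}\qquad
\sup_{r>0}\,r^{-\beta}V_\mu(r)<\infty .
\end{equation}
\end{df}

Thus $\Mab\subset\Ms$, and $\Ms$ is a vector space by Minkowski's inequality. It is preserved by the dilations $\mu_a(A)=\mu(a^{-1}A)$, $a>0$, because $V_{\mu_a}(r)=a^dV_\mu(r/a)$.

\subsection{Limit theorems}

Convergence of fields always means convergence of the finite-dimensional distributions on the indicated space of measures.

\subsubsection{The stable limit with dependence}

Let $M_\alpha$ be an $\alpha$-stable random measure on $\real^d\times\real^+$ with control measure $\sigma^\alpha C_\beta r^{-1-\beta}dxdr$ and skewness $b$. The first condition in \eqref{eq:class} is the one needed to define
$$
Z_\alpha(\mu)=\int_{\real^d\times\real^+}\mu(B(x,r))\,M_\alpha(dx,dr).
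$$
Restricted to $\Mab$, the following statement is \cite[Th.~2.4]{BD}.

\begin{theo}
\label{th:main}
Assume that $\lambda(\rho)\rho^\beta\to\infty$ as $\rho\to0^{-\epsilon}$, and put $n_1(\rho)=(\lambda(\rho)\rho^\beta)^{1/\alpha}$. Then
$$
\frac{M_\rho-\ee[M_\rho]}{n_1(\rho)}\longrightarrow Z_\alpha\qquad\mbox{on }\Ms .
$$
\end{theo}

The next proposition is not used in the proofs of the limit theorems. It shows what is gained by passing to $\Ms$, and that one cannot go further.

\begin{prop}
\label{prop:sharp}
Assume $\sigma>0$.
\begin{description}
\item{i)} A non-negative $\mu\in{\cal M}$ belongs to $\Ms$ as soon as $Z_\alpha(\mu)$ is defined.
\item{ii)} If $d<\beta<\alpha d$, then $\Ms$ is strictly larger than $\Mab$.
\item{iii)} Let $\mu\in{\cal M}$ be such that $Z_\alpha(\mu)$ is defined. If the convergence in Theorem~\ref{th:main} holds at $\mu$ for every $F$ satisfying \eqref{eq:vol} and \eqref{eq:w}, then $\mu\in\Ms$.
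\end{description}
\end{prop}

\subsubsection{The Poissonian limit}

Let $\widetilde N$ be a compensated Poisson measure with intensity $C_\beta r^{-1-\beta}dx\,dr\,G(dm)$, and put
$$
J(\mu)=\int m\,\mu(B(x,r))\,\widetilde N(dx,dr,dm).
$$
The following result contains \cite[Th.~2.11]{BD}.

\begin{theo}
\label{th:poisson}
The field $J$ is well defined on $\Ms$. If $\lambda(\rho)\rho^\beta\to a^{d-\beta}$ as $\rho\to0^{-\epsilon}$, with $a>0$, then $M_\rho-\ee[M_\rho]$ converges on $\Ms$ to the field $\mu\mapsto J(\mu_a)$.
\end{theo}

\subsubsection{The stable limits with independence}

Here $\epsilon=-1$, and the test measures are $\mu(dx)=\phi(x)dx$ with $\phi\in L^1(\real^d)\cap L^\alpha(\real^d)$. The two parts below are \cite[Th.~2.16 and 2.19]{BD}.

\begin{theo}
\label{th:indep}
Assume that $\lambda(\rho)\to\infty$ as $\rho\to0$.
\begin{description}
\item{i)} Let $\gamma=\beta/d\in(1,\alpha)$, assume that $\lambda(\rho)\rho^\beta\to0$, and put $n_2(\rho)=\lambda(\rho)^{1/\gamma}\rho^d$. Then $(M_\rho-\ee[M_\rho])/n_2(\rho)$ converges to the field $\int\phi\,d\widetilde M_\gamma$, where $\widetilde M_\gamma$ is a $\gamma$-stable random measure with control measure $\sigma_\gamma^\gamma dx$ and skewness $b_\gamma$ given by
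$$
\sigma_\gamma^\gamma=\frac{c_d^\gamma C_\beta I_\gamma}{d}\,\ee|m_1|^\gamma,\qquad
b_\gamma=\frac{\ee[\sgn(m_1)|m_1|^\gamma]}{\ee|m_1|^\gamma},
$$
with $I_\gamma=\int_0^\infty(1-\cos y)y^{-1-\gamma}dy$.
\item{ii)} Let $\beta>\alpha d$ and put $n_3(\rho)=\lambda(\rho)^{1/\alpha}\rho^d$. Then $(M_\rho-\ee[M_\rho])/n_3(\rho)$ converges to the field $\int\phi\,d\widetilde M_\alpha$, where $\widetilde M_\alpha$ is an $\alpha$-stable random measure with skewness $b$ and control measure $\sigma_\alpha^\alpha dx$, with $\sigma_\alpha^\alpha=\sigma^\alpha c_d^\alpha\int r^{\alpha d}F(dr)$.
\end{description}
\end{theo}

\begin{Rem}
{\rm In \cite{BD}, $b_\gamma$ carries the opposite sign, because the stable exponent is written with $1+ib$ in place of $1-ib$ in the corresponding proof. The control measure in ii) is printed there as $\sigma_\alpha dx$, while the proof yields $\sigma_\alpha^\alpha dx$. The limit laws are the same as ours.}
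\end{Rem}

\section{Proofs of the results}
\label{sec:proofs}

We rely on three textbook facts, for which see \cite[Ch.~4 and 12]{Kallenberg} and \cite[Ch.~3]{ST}. We say that $X$ has exponent $L$ if $\ee[e^{iX}]=e^L$.
\begin{itemize}
\item The compensated Poisson integral of $g$, for an intensity $\Lambda$, exists when $\int(|g|\wedge g^2)d\Lambda<\infty$. It has exponent $\int(e^{ig}-1-ig)d\Lambda$.
\item The $\alpha$-stable integral of $g\in L^\alpha(\Lambda)$, for the control measure $\sigma^\alpha\Lambda$ and the skewness $b$, has exponent $\int\psi(g)d\Lambda$.
\item (Vitali's theorem.) On a finite measure space, if uniformly integrable functions converge almost everywhere, their integrals converge to the integral of the limit.
\end{itemize}

All our fields are linear in $\mu$ and indexed by vector spaces. By L\'evy's continuity theorem, it is therefore enough to prove convergence of the exponents for each fixed $\mu$. Write
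$$
h(x,r)=\mu(B(x,r)),\qquad \Psi_G(v)=\int_\real(e^{imv}-1-imv)\,G(dm).
$$
Since $F_\rho(dr)=\rho^\beta w(r/\rho)r^{-1-\beta}dr$, the exponent of $(M_\rho(\mu)-\ee[M_\rho(\mu)])/n$ is
\begin{equation}
\label{eq:L}
L_\rho=\lambda(\rho)\rho^\beta\int_{\real^d\times\real^+}\Psi_G(h/n)\,w(r/\rho)\,r^{-1-\beta}dxdr .
\end{equation}

\subsection{Two preliminary lemmas}

The first lemma is the classical translation of \eqref{eq:DA} in terms of characteristic functions, see \cite[XVII.5]{Feller}.

\begin{lemme}
\label{lem:G}
The function $\kappa(v)=|v|^{-\alpha}\Psi_G(v)$, with $\kappa(0)=0$, is bounded. It tends to $\psi(1)$ as $v\downarrow0$ and to $\psi(-1)$ as $v\uparrow0$.
\end{lemme}

\noindent{\bf Proof.}
Let $\chi$ be the characteristic function of $m_1-\tau$, and let $\psi_0$ be $\psi$ with $\sigma_0$ in place of $\sigma$. By \eqref{eq:DA}, $\chi(k^{-1/\alpha}u)^k\to e^{\psi_0(u)}$ uniformly on $[-1,1]$. Taking continuous logarithms, $k\log\chi(k^{-1/\alpha}u)\to\psi_0(u)$ uniformly there. The choice $k=\lfloor|v|^{-\alpha}\rfloor$, $u=k^{1/\alpha}v$ gives $\log\chi(v)=\psi_0(v)+o(|v|^\alpha)$ as $v\to0$. Hence
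$$
\Psi_G(v)=e^{i\tau v}\chi(v)-1-i\tau v=\psi_0(v)-\tfrac12\tau^2v^2+o(|v|^\alpha)=\psi(v)+o(|v|^\alpha).
$$
Away from $0$, $\kappa$ is bounded because $|\Psi_G(v)|\leq2|v|\,\ee|m_1|$ and $\alpha>1$.
\CQFD

\medskip
The second lemma is the only estimate on the radii that the main theorem needs.

\begin{lemme}
\label{lem:UI}
Let $\nu$ be a finite measure on $\real^+$ with $\nu(dr)\leq C\,dr/r$. The functions $r\mapsto w(\ell r)$, $\ell>0$, are uniformly integrable with respect to $\nu$.
\end{lemme}

\noindent{\bf Proof.}
Since $dr/r$ is scale invariant, we have for all $\ell>0$
$$
\int_{\{w(\ell r)>A\}}w(\ell r)\,\nu(dr)\leq C\int_{\{w>A\}}w(s)\,\frac{ds}s=C\int_{\{w>A\}}s^{\beta-d}\,s^dF(ds).
$$
For $A>C_\beta$, the set $\{w>A\}$ misses a neighborhood of $0^\epsilon$ by \eqref{eq:w}, so $s^{\beta-d}$ is bounded on it, as $\epsilon(d-\beta)>0$. The last integral is then finite by \eqref{eq:vol}, and it decreases to $0$ as $A\to\infty$.
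\CQFD

\subsection{Proof of Theorem \ref{th:main}}
\label{sec:mainproof}

Let $\nu_\mu(dx,dr)=|h(x,r)|^\alpha r^{-1-\beta}dxdr$. The conditions \eqref{eq:class} say exactly that $\nu_\mu$ is finite and that its marginal in $r$ is at most $C\,dr/r$. With $n=n_1(\rho)$, formula \eqref{eq:L} reads
\begin{equation}
\label{eq:L1}
L_\rho=\int\kappa\big(h/n_1(\rho)\big)\,w(r/\rho)\,d\nu_\mu .
\end{equation}
The first factor is bounded by Lemma~\ref{lem:G}, and the second is uniformly integrable by Lemma~\ref{lem:UI}. Since $n_1(\rho)\to\infty$ and $r/\rho\to0^\epsilon$, their product tends pointwise to $\psi(\sgn h)\,C_\beta$. By Vitali's theorem,
$$
L_\rho\longrightarrow C_\beta\int\psi(\sgn h)\,d\nu_\mu=C_\beta\int_{\real^d\times\real^+}\psi(h)\,r^{-1-\beta}dxdr ,
$$
which is the exponent of $Z_\alpha(\mu)$.
\CQFD

\subsection{Proof of Proposition \ref{prop:sharp}}

\noindent{\bf Proof of i).}
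For $\mu\geq0$, the function $V_\mu$ is non-decreasing, so that $r^{-\beta}V_\mu(r)\leq\beta\int_r^\infty V_\mu(s)s^{-1-\beta}ds$.

\medskip\noindent{\bf Proof of ii).}
Write $\|\mu\|_*=(\int V_\mu(r)r^{-1-\beta}dr)^{1/\alpha}$ and let $\eta$ be the uniform probability on $B(0,1)$. Young's inequality gives $V_\eta(r)\leq C(r^d\wedge r^{\alpha d})$, so $\|\eta_a\|_*=a^{(d-\beta)/\alpha}\|\eta\|_*<\infty$. With $a_k=2^{-k}$, consider the finite measure
$$
\mu=\sum_{k\geq1}k^{-2}a_k^{(\beta-d)/\alpha}\eta_{a_k}.
$$
Then $\|\mu\|_*<\infty$ by Minkowski's inequality, and $\mu\in\Ms$ by i). But $V_\mu(a_k)\geq k^{-2\alpha}a_k^\beta V_\eta(1)$, which is not $O(a_k^q)$ for any $q>\beta$.

\medskip\noindent{\bf Proof of iii).}
Suppose that $u(r)=r^{-\beta}V_\mu(r)$ is unbounded. Since $V_\mu(r)=\|\mu*\ind_{B(0,r)}\|_\alpha^\alpha$, Young's inequality shows that $u$ is continuous and that $u(r)\leq Cr^{d-\beta}$. Hence there are $\rho_k\to0^{-\epsilon}$ and $s_k\in(1,2)$ such that $u(\rho_ks)\geq3^k$ for $s\in[1,s_k]$. For each $k\geq1$, add to $F$ a mass $2^{-k}$ spread uniformly on $[1,s_k]$. This preserves \eqref{eq:vol} and \eqref{eq:w}. As $h$ is bounded, Lemma~\ref{lem:G} and \eqref{eq:L1} give, for large $k$,
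$$
-\operatorname{Re}L_{\rho_k}\geq\frac{\sigma^\alpha}2\int_{\real^+}u(\rho_ks)\,s^\beta F(ds)\geq\frac{\sigma^\alpha}2\Big(\frac32\Big)^k .
$$
Thus $e^{L_{\rho_k}}\to0\neq\ee[e^{iZ_\alpha(\mu)}]$, and convergence fails for this $F$.
\CQFD

\subsection{Proof of Theorem \ref{th:poisson}}

For real $t$,
$$
|t|\wedge t^2\leq C|t|\int_0^{|t|}\frac{1-\cos y}{y^2}\,dy=C\int_0^1\frac{1-\cos(ts)}{s^2}\,ds .
$$
Take $t=mv$ and integrate with respect to $G$. By Lemma~\ref{lem:G}, and since $\alpha>1$,
$$
\int_\real\big(|mv|\wedge(mv)^2\big)G(dm)\leq C\int_0^1|\Psi_G(sv)|\,\frac{ds}{s^2}\leq C|v|^\alpha .
$$
With $v=h(x,r)$, the first condition in \eqref{eq:class} shows that $J(\mu)$ exists. Next, take $n=1$ in \eqref{eq:L}. The two lemmas and Vitali's theorem give
$$
L_\rho=\lambda(\rho)\rho^\beta\int\kappa(h)\,w(r/\rho)\,d\nu_\mu\longrightarrow a^{d-\beta}C_\beta\int_{\real^d\times\real^+}\Psi_G(h)\,r^{-1-\beta}dxdr .
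$$
Since $\mu_a(B(x,r))=h(x/a,r/a)$, this is the exponent of $J(\mu_a)$.
\CQFD

\subsection{Proof of Theorem \ref{th:indep}}

The changes of variable are those of \cite{KLNS,BD}, but the maximal function used there is not needed. Let $\phi_s(x)$ be the mean of $\phi$ on $B(x,s)$, so that $h(x,s)=c_ds^d\phi_s(x)$. As for any approximate identity, $\|\phi_s\|_p\leq\|\phi\|_p$ and $\|\phi_s-\phi\|_p\to0$ as $s\to0$, for $p\in\{1,\alpha\}$. We write $\lambda$ for $\lambda(\rho)$.

\medskip\noindent{\bf Proof of i).}
Let $\delta=\lambda^{1/\beta}\rho$, so that $\delta\to0$ and $n_2(\rho)=\delta^d$. Setting $r=\delta t$ in \eqref{eq:L} gives
$$
L_\rho=\int_{\real^+}K_\rho(t)\,w(\lambda^{1/\beta}t)\,t^{-1-\beta}dt,\qquad
K_\rho(t)=\int_{\real^d}\Psi_G\big(c_dt^d\phi_{\delta t}(x)\big)dx .
$$
The function $\Psi_G$ is Lipschitz with constant $2\ee|m_1|$, so $K_\rho(t)\to\int\Psi_G(c_dt^d\phi(x))dx$. Moreover $|\Psi_G(v)|\leq C(|v|\wedge|v|^\alpha)$, so $|K_\rho(t)|\leq C(t^d\wedge t^{\alpha d})$. Lemma~\ref{lem:UI} applies to $\nu(dt)=(t^d\wedge t^{\alpha d})t^{-1-\beta}dt$. Vitali's theorem, followed by the substitution $y=c_dt^d$, yields
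\begin{equation}
\label{eq:L2}
L_\rho\longrightarrow\frac{c_d^\gamma C_\beta}d\int_{\real^d}\int_0^\infty\Psi_G(y\phi(x))\,y^{-1-\gamma}dy\,dx .
\end{equation}
To identify the limit, recall from \cite[Lemma~14.11]{Sato} that for $1<\gamma<2$
$$
\int_0^\infty(e^{iyv}-1-iyv)\,y^{-1-\gamma}dy=-I_\gamma|v|^\gamma\big(1-i\sgn(v)\tan(\pi\gamma/2)\big).
$$
By Tonelli's theorem, $I_\gamma\ee|m_1|^\gamma=-\int_0^\infty\operatorname{Re}\Psi_G(y)\,y^{-1-\gamma}dy<\infty$, and $\phi\in L^\gamma(\real^d)$ because $1<\gamma<\alpha$. We may therefore take $v=m\phi(x)$ and integrate with respect to $G(dm)dx$ by Fubini's theorem. The limit in \eqref{eq:L2} becomes
$$
-\sigma_\gamma^\gamma\int_{\real^d}|\phi(x)|^\gamma\big(1-ib_\gamma\sgn(\phi(x))\tan(\pi\gamma/2)\big)dx ,
$$
which is the exponent of $\int\phi\,d\widetilde M_\gamma$.

\medskip\noindent{\bf Proof of ii).}
Setting $r=\rho s$ in \eqref{eq:L}, with $n=n_3(\rho)$, gives
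$$
L_\rho=c_d^\alpha\int_{\real^+}\left(\int_{\real^d}\kappa\big(\lambda^{-1/\alpha}c_ds^d\phi_{\rho s}(x)\big)\,|\phi_{\rho s}(x)|^\alpha dx\right)s^{\alpha d}F(ds).
$$
Fix $s$. Every sequence of values $\rho\to0$ has a subsequence along which $\phi_{\rho s}\to\phi$ almost everywhere with a majorant in $L^\alpha(\real^d)$. By Lemma~\ref{lem:G} and dominated convergence, the inner integral thus tends to $\int\psi(\phi(x))dx$. It is bounded by $C\|\phi\|_\alpha^\alpha$, and the measure $s^{\alpha d}F(ds)$ is finite by \eqref{eq:vol}, \eqref{eq:w} and $\beta>\alpha d$. Hence
$$
L_\rho\longrightarrow c_d^\alpha\int_{\real^+}s^{\alpha d}F(ds)\int_{\real^d}\psi(\phi(x))\,dx ,
$$
which is the exponent of $\int\phi\,d\widetilde M_\alpha$.
\CQFD

\begin{thebibliography}{99}

\bibitem{ANT} E. Arjas, E. Nummelin, R. L. Tweedie. Uniform limit theorems for non-singular renewal and Markov renewal processes. {\it J. Appl. Probab.} 15 (2078 112--125, 1978).

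\bibitem{BDW} H. Bierm\'e, O. Durieu, Y. Wang. Generalized operator-scaling random ball model. {\it ALEA Lat. Am. J. Probab. Math. Stat.} 15 (2018), 1401--1429.

\bibitem{BE} H. Bierm\'e, A. Estrade. Poisson random balls: self-similarity and X-ray images. {\it Adv. Appl. Probab.} 38 (2006), 853--872.

\bibitem{BEK} H. Bierm\'e, A. Estrade, I. Kaj. Self-similar random fields and rescaled random balls models. {\it J. Theoret. Probab.} 23 (2010), 1110--1141.

\bibitem{BD} J.-C. Breton, C. Dombry. Rescaled weighted random balls models and stable self-similar random fields. {\it Stochastic Process. Appl.} 119 (2009), 3633--3652. arXiv:0807.4700.

\bibitem{BD2} J.-C. Breton, C. Dombry. Functional macroscopic behavior of weighted random ball model. {\it ALEA Lat. Am. J. Probab. Math. Stat.} 8 (2011), 177--196.

\bibitem{Clarenne} A. Clarenne. Rescaled weighted determinantal random balls. {\it ESAIM Probab. Stat.} 24 (2020), 227--243.

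\bibitem{Dombry} C. Dombry. Discrete approximation of stable white noise -- Application to spatial linear filtering. arXiv:0903.1552 (2009).

\bibitem{Feller} W. Feller. {\it An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. Wiley, 1971.

\bibitem{Gobard} R. Gobard. Random balls model with dependence. arXiv:1406.0752 (2014).

\bibitem{KLNS} I. Kaj, L. Leskel\"a, I. Norros, V. Schmidt. Scaling limits for random fields with long-range dependence. {\it Ann. Probab.} 35 (2007), 528--550.

\bibitem{KT} I. Kaj, M. S. Taqqu. Convergence to fractional Brownian motion and to the Telecom process: the integral representation approach. In {\it In and Out of Equilibrium 2}, Progr. Probab. 60, Birkh\"auser, 2008, 383--427.

\bibitem{Kallenberg} O. Kallenberg. {\it Foundations of Modern Probability}, 2nd ed. Springer, 2002.

\bibitem{ST} G. Samorodnitsky, M. S. Taqqu. {\it Stable Non-Gaussian Random Processes}. Chapman \& Hall, 1994.

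\bibitem{Sato} K. Sato. {\it L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.

\bibitem{Stone} C. Stone. On absolutely continuous components and renewal theory. {\it Ann. Math. Statist.} 37 (1966), 271--275.

\end{thebibliography}

\end{document}
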